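\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hs}{\mathcal H_{s}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{$1$-Bounded Entropy and the Singular Subspace: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that a diffuse subalgebra $N$ of a tracial von Neumann algebra $M$ has the same $1$-bounded entropy, in the presence of $M$, as the algebra generated by its singular subspace. We give a short proof of this theorem and of its transfinite form. We define a $\|\cdot\|_2$-Lipschitz function on $M$ which measures how far a microstate for an element is determined by a microstate for $N$. Its zero set is a von Neumann algebra which has the same entropy as $N$ and absorbs the singular subspace of each of its subalgebras. The argument needs no microstates for unbounded operators, no operator norm coverings and no invariance theorem for generators. We recover the fact that no chain of spectrally regular inclusions leads from a diffuse hyperfinite algebra to $L(\FF_t)$, $t\in(1,\infty]$.
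\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the ways in which a von Neumann algebra with many matrix approximations can be generated from a subalgebra with few. The first result in this direction is Voiculescu's theorem \cite{Voi96} that a free group factor is never generated by the normalizer of a diffuse hyperfinite subalgebra. Hayes \cite{Hayes} showed that the normalizer may be replaced by a much larger space, defined in terms of bimodules.

\begin{definition}
Let $N\subseteq M$ be tracial von Neumann algebras. For $\xi\in L^2(M)$ write $L^2(N\xi N)$ for the closed linear span of $N\xi N$. The \emph{singular subspace} $\Hs(N\subseteq M)$ consists of those $\xi$ for which every bounded $N$-$N$ bimodular map $L^2(N\xi N)\to L^2(N)\otimes L^2(N)$ is zero.
\end{definition}

Later papers call this the anti-coarse space. For diffuse $N$ it contains the one-sided quasi-normalizer and the wq-normalizer \cite[Proposition 3.2]{Hayes}. Vectors in $L^2(M)$ are closed operators affiliated with $M$, and for $X\subseteq L^2(M)$ we write $W^*(X)$ for the smallest von Neumann subalgebra with which every member of $X$ is affiliated. Define algebras indexed by the ordinals by
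\begin{equation}\label{E:chain}
N_0=N,\qquad N_{\alpha+1}=W^*(\Hs(N_\alpha\subseteq M)),\qquad
N_\alpha=\overline{\bigcup_{\beta<\alpha}N_\beta}^{\,SOT}\quad\text{for limit }\alpha.
\end{equation}
The following theorem settled a conjecture of Galatan and Popa \cite{GP}.

\begin{theorem}[{\cite[Theorem 1.3]{Hayes}}]\label{T:free}
If $M=L(\FF_t)$ with $t\in(1,\infty]$, and $N\subseteq M$ is diffuse and hyperfinite, then $N_\alpha\neq M$ for all ordinals $\alpha$.
\end{theorem}

It is a consequence of a statement about the $1$-bounded entropy $h(N:M)$, an invariant which is implicit in the work of Jung \cite{JungSB} and was introduced in \cite{Hayes}. We recall it in Section \ref{S:def}, along with its orbital form $h^{\cO}(N:M)$. The main result of \cite{Hayes} is the following.

\begin{theorem}[{\cite[Theorem 3.8, Corollary 4.1]{Hayes}}]\label{T:main}
Let $(M,\tau)$ be a tracial von Neumann algebra and $N\subseteq M$ a diffuse von Neumann subalgebra. Then
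\[h(W^*(\Hs(N\subseteq M)):M)=h(N:M).\]
More generally, $h(N_\alpha:M)=h(N:M)$ for all ordinals $\alpha$. The same holds for $h^{\cO}$.
\end{theorem}

Our purpose is to give a short proof. We treat the whole chain at once, by exhibiting one algebra which it cannot leave.

\begin{theorem}\label{T:P}
For any inclusion $N\subseteq M$ of tracial von Neumann algebras there is a von Neumann algebra $P$ with $N\subseteq P\subseteq M$ such that:
\begin{enumerate}
\item[(a)] $\Hs(B\subseteq M)\subseteq L^2(P)$ for every von Neumann subalgebra $B\subseteq P$;
\item[(b)] $h^{\cO}(Q:M)=h^{\cO}(N:M)$ for every von Neumann algebra $Q$ with $N\subseteq Q\subseteq P$. If $N$ is diffuse, the same holds for $h$.
\end{enumerate}
\end{theorem}

The starting point is the same as in \cite{Hayes}, where it is abstracted from \cite{Voi96}. A singular vector is almost fixed by an element of $N\otimes N^{\mathrm{op}}$ of small $2$-norm, and this forces its microstates to lie near a subspace of small dimension. Lemmas \ref{L:disjoint} and \ref{L:cover} below are variants of \cite[Lemmas 2.3 and 2.4]{Hayes}. The length of the original proof comes from turning this observation into a statement about the algebra that the singular vectors generate. For this it uses:
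\begin{itemize}
\item a theory of microstates for unbounded operators, with coverings in the measure topology (Definitions 3.5, 3.6 and Appendix B there);
\item a comparison of $2$-norm and operator norm coverings, based on Szarek's estimates for Grassmannians (Lemma 2.5 and Corollary 2.6);
\item norm control in a universal $C^*$-algebra;
\item the independence of the entropy from the choice of generators (Theorem A.9), which is needed again at limit ordinals.
\end{itemize}
Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJKE} simplified the last of these using a noncommutative functional calculus. Theorem \ref{T:main} itself is quoted from \cite{Hayes} in \cite{HJNS,HJKE,HJKEN}, and we know of no other proof of it.

None of the four items appears here. We attach to each $x\in M$ a number $s(x)$, which measures the freedom left in a microstate for $x$ once a microstate for $N$ is approximately known. The function $s$ is Lipschitz for $\|\cdot\|_2$, so it extends to $L^2(M)$ although microstates are only ever taken for bounded elements. Its zero set in $M$ is the algebra $P$. The resolvent identity shows that its zero set in $L^2(M)$ is $L^2(P)$, and this is the only step that involves unbounded operators. The only covering estimate is the volume bound for a Euclidean ball.

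The definition of $P$ is modeled on the relative Pinsker factor of ergodic theory. For sofic groups that factor is studied in \cite{HayesRel}, and a representation-theoretic analysis over Pinsker factors is carried out in \cite{HayesMix}. Pinsker algebras for $1$-bounded entropy were introduced by Hayes, Jekel, Nelson and Sinclair \cite{HJNS}, who observed that \cite[Theorem 3.8]{Hayes} makes them coarse subalgebras. Their construction uses the permanence properties of $h$ from \cite{Hayes}, whereas we construct $P$ directly. Entropy conditioned on a subalgebra is also discussed by Jekel \cite[Section 6]{Jekel}.

Theorems \ref{T:main} and \ref{T:P} are proved from the definitions in Sections \ref{S:def} and \ref{S:proof}. Section \ref{S:app} deduces Theorem \ref{T:free} and the ultrapower version \cite[Theorem 1.5]{Hayes}. As in the original, Theorem \ref{T:free} also needs the known values of the entropy for hyperfinite algebras and for $L(\FF_t)$. We verify these in Appendix \ref{S:values}, so that none of our proofs depends on a lemma of \cite{Hayes}.

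\subsection{Notational Conventions}
The trace $\tau$ is always a faithful normal tracial state, and subalgebras are unital. No separability is assumed. We write $\Tr$ for the usual trace on a finite-dimensional Hilbert space and $\tr=\frac1k\Tr$ on $M_k(\CC)$. The norm $\|\cdot\|_2$ comes from $\tau$ or $\tr$, and $\|\cdot\|_\infty$ is the operator norm. The bimodule structure on $L^2(N)\otimes L^2(N)$ is $a(\zeta\otimes\zeta')b=a\zeta\otimes\zeta'b$. We put $\log0=-\infty$. By comparing volumes, any subset of a ball of radius $r$ in $\RR^n$ has an $\eps$-dense subset with at most $(1+2r/\eps)^n$ points. We call this the \emph{volume bound}.

\section{Microstates, $1$-Bounded Entropy and Two Elementary Lemmas}\label{S:def}

Fix $(M,\tau)$ and cutoffs $R_x>\|x\|_\infty$ for $x\in M_{sa}$. It is convenient to regard a microstate as a function on all of $M_{sa}$.

\begin{definition}
A \emph{test} is a triple $\lambda=(E,m,\gamma)$ with $E\subseteq M_{sa}$ finite, $m\in\NN$ and $\gamma>0$. It becomes \emph{finer} when $E$ and $m$ increase and $\gamma$ decreases. Let $\Gamma_k(\lambda)$ be the set of all maps $\phi\colon M_{sa}\to M_k(\CC)_{sa}$ such that $\|\phi(x)\|_\infty\le R_x$ for all $x$ and
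\[|\tr(\phi(x_1)\cdots\phi(x_l))-\tau(x_1\cdots x_l)|<\gamma\qquad(l\le m,\ x_1,\dots,x_l\in E).\]
If $x$ is not self-adjoint, put $\phi(x)=\phi(\Rea x)+i\phi(\Ima x)$ and $R_x=R_{\Rea x}+R_{\Ima x}$.
\end{definition}

We write $o(1)$ for a quantity which tends to zero along the directed set of tests, uniformly in $k$ and in the elements of $\Gamma_k(\lambda)$ involved. For a fixed $*$-polynomial $p$ and a fixed tuple $x$ in $M$, the definition gives
\begin{equation}\label{E:moments}
\tr(p(\phi(x)))=\tau(p(x))+o(1),\qquad \|p(\phi(x))\|_2=\|p(x)\|_2+o(1),
\end{equation}
the second formula being the first applied to $p^*p$.

For $x\in M$ and finite $F\subseteq M$ put
\[d_x(\phi,\psi)=\|\phi(x)-\psi(x)\|_2,\qquad d_F=\max_{x\in F}d_x,\qquad d_\varnothing=0.\]
For $\Omega\subseteq\Gamma_k(\lambda)$, let $K_\eps(\Omega,F)$ be the least number of subsets of $d_F$-diameter at most $\eps$ that cover $\Omega$. Let $K^{\cO}_\eps(\Omega,F)$ be the least number of subsets of $M_k(\CC)^F$, each of $d_F$-diameter at most $\eps$, whose unitary conjugates cover $\{\phi|_F:\phi\in\Omega\}$. If $\Omega$ is conjugation invariant, this is the minimum of $K_\eps(\Omega',F)$ over the subsets $\Omega'\subseteq\Omega$ which meet every orbit in $\Omega$.

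\begin{definition}
For a von Neumann subalgebra $Q\subseteq M$ set
\[h^{\cO}(Q:M)=\sup_{F,\eps}\,\inf_\lambda\,\limsup_{k\to\infty}\frac1{k^2}\log K^{\cO}_\eps(\Gamma_k(\lambda),F),\]
where $F$ runs over the finite subsets of $Q_{sa}$ and $\eps>0$. Suppose $a\in Q_{sa}$ has diffuse spectrum, and $A_k\in M_k(\CC)_{sa}$ converges to $a$ in moments, with $\|A_k\|_\infty\le R_a$. Put $\Xi_k(\lambda)=\{\phi\in\Gamma_k(\lambda):\phi(a)=A_k\}$ and
\[h(Q:M)=\sup_{F,\eps}\,\inf_\lambda\,\limsup_{k\to\infty}\frac1{k^2}\log K_\eps(\Xi_k(\lambda),F).\]
\end{definition}

These are \cite[Definitions A.2 and 2.2]{Hayes}, applied to the sets $Q_{sa}$ and $M_{sa}$. There the coverings are by balls for the $\ell^2$-sum of the $d_x$, which only rescales $\eps$. Also, an element listed twice there may receive two matrices. These are within $2\sqrt\gamma$ of each other once $m\ge2$, so this makes no difference either.

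It is known that $h=h^{\cO}$ for diffuse $Q$, independently of the choices made, but we will not use this. We prove Theorems \ref{T:main} and \ref{T:P} for both quantities and for every choice of the cutoffs, of $a\in N_{sa}$ and of $(A_k)$.

The first lemma is the only place where singularity of a vector is used.

\begin{lemma}\label{L:disjoint}
Let $B\subseteq M$ be a von Neumann subalgebra, $\xi\in\Hs(B\subseteq M)$ and $\eps,\kappa>0$. There are $a_1,b_1,\dots,a_n,b_n\in B$ with
\[\Big\|\sum_j a_j\xi b_j-\xi\Big\|_2<\eps,\qquad \Big\|\sum_j a_j\otimes b_j\Big\|_2^2<\kappa.\]
\end{lemma}

\begin{proof}
Let $e$ be the projection of $L^2(B\xi B)\oplus(L^2(B)\otimes L^2(B))$ onto the closed subbimodule generated by $(\xi,1\otimes1)$. It is bimodular, so its off-diagonal corners vanish by hypothesis. Since $e$ is diagonal and fixes $(\xi,1\otimes 1)$, it fixes $(\xi,0)$. Thus $(\xi,0)$ lies in the closed span of the vectors $(a\xi b,a\otimes b)$ with $a,b\in B$.
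\end{proof}

\begin{lemma}\label{L:cover}
Let $T$ be an operator on a finite-dimensional complex Hilbert space and $r,\eps>0$. The set of $v$ with $\|v\|\le r$ and $\|Tv-v\|\le\eps$ can be covered by at most $(1+2r/\eps)^{8\Tr(T^*T)}$ sets of diameter at most $6\eps$.
\end{lemma}

\begin{proof}
Let $V$ be the spectral subspace of $|1-T|$ for $[0,\frac12]$. Every unit vector $u\in V$ has $\|Tu\|\ge\frac12$, so $\dim_\CC V\le4\Tr(T^*T)$. Each $v$ in our set is within $2\|(1-T)v\|\le2\eps$ of its projection onto $V$. By the volume bound, these projections have an $\eps$-dense subset with at most $(1+2r/\eps)^{2\dim_\CC V}$ points. Take the balls of radius $3\eps$ around them.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

Fix a von Neumann subalgebra $N\subseteq M$.

\begin{definition}
For a test $\lambda=(E,m,\gamma)$, a \emph{$\lambda$-cluster} is a subset of some $\Gamma_k(\lambda)$ whose $d_{E\cap N}$-diameter is at most $\gamma$. For $x\in M$, let $s(x)$ be the infimum of the $\eps>0$ for which there is a test $\lambda$ such that
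\[K_\eps(\Omega,\{x\})\le e^{\eps k^2}\quad\text{for all $k$ and all $\lambda$-clusters }\Omega\subseteq\Gamma_k(\lambda).\]
Set $P=\{x\in M:s(x)=0\}$.
\end{definition}

A cluster for a finer test is also a $\lambda$-cluster. So the displayed bound holds for every $\eps>s(x)$ and all sufficiently fine $\lambda$. Intersecting the covers for the individual elements of $F$, we obtain, for finite $F\subseteq P$ and $\delta>0$,
\begin{equation}\label{E:finite}
K_\delta(\Omega,F)\le e^{\delta k^2}\quad\text{for all $k$ and all $\lambda$-clusters $\Omega\subseteq\Gamma_k(\lambda)$, once $\lambda$ is fine enough.}
\end{equation}

For $\xi$ in the $L^2$-space of a tracial von Neumann algebra, let $\rho(\xi)=(\Rea\xi+i)^{-1}$, which is a contraction in that algebra. The resolvent identity $\rho(\xi)-\rho(\zeta)=\rho(\xi)\Rea(\zeta-\xi)\rho(\zeta)$ gives
\begin{equation}\label{E:resolvent}
\|\rho(\xi)-\rho(\zeta)\|_2\le\|\xi-\zeta\|_2.
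\end{equation}

\begin{proposition}\label{P:algebra}
The set $P$ is a von Neumann algebra containing $N$. The function $s$ extends continuously to $L^2(M)$, and $s(\xi)=0$ implies $\xi\in L^2(P)$.
\end{proposition}

\begin{proof}
Let $x,y\in M$. On a $\lambda$-cluster we have $d_x\le2\|x\|_2+o(1)$, and $d_x=o(1)$ if $x\in N$. Covering by a single set shows that $s(x)\le2\|x\|_2$ and that $N\subseteq P$.

By \eqref{E:moments}, $\phi$ respects the sum, product and adjoint of $x,y$ up to $o(1)$ in $\|\cdot\|_2$. Also $\|\phi(\rho(x))(\Rea(\phi(x))+i)-1\|_2=o(1)$, and multiplying on the right by the contraction $\rho(\phi(x))$ gives $\|\phi(\rho(x))-\rho(\phi(x))\|_2=o(1)$. Using \eqref{E:resolvent} for matrices, we find that up to $o(1)$,
\[d_{x+y}\le d_x+d_y,\qquad d_{xy}\le R_yd_x+R_xd_y,\qquad d_{x^*}\le d_x,\qquad d_{\rho(x)}\le d_x.\]
If $\eps_1>s(x)$ and $\eps_2>s(y)$, a sufficiently fine cluster is covered by at most $e^{(\eps_1+\eps_2)k^2}$ sets on which both $d_x\le\eps_1$ and $d_y\le\eps_2$. The first two inequalities therefore give
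\[s(x+y)\le s(x)+s(y),\qquad s(xy)\le(1+R_y)s(x)+(1+R_x)s(y).\]
The last two, applied to the cover for $x$ alone, give $s(x^*)\le s(x)$ and $s(\rho(x))\le s(x)$.

It follows that $P$ is a unital $*$-algebra and that $|s(x)-s(y)|\le2\|x-y\|_2$. So $P$ is $\|\cdot\|_2$-closed in $M$, hence strongly closed in its action on $L^2(M)$, and $s$ extends continuously to $L^2(M)$.

Suppose $s(\xi)=0$ and take $x_n\in M$ with $\|x_n-\xi\|_2\to0$, so that $s(x_n)\to0$. By \eqref{E:resolvent},
\[s(\rho(\xi))=\lim_n s(\rho(x_n))\le\lim_n s(x_n)=0.\]
Thus $(\Rea\xi+i)^{-1}\in P$, and so $\Rea\xi\in L^2(P)$. The product inequality gives $s(-ix_n)\to0$, so the same argument applies to $\Ima\xi=\Rea(-i\xi)$.
\end{proof}

\begin{proposition}\label{P:singular}
If $B\subseteq P$ is a von Neumann subalgebra and $\xi\in\Hs(B\subseteq M)$, then $s(\xi)=0$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, let $r=\|\xi\|_2+1$, and choose $\kappa>0$ with $(1+r/\eps)^{8\kappa}\le e^\eps$. Take $a_j,b_j\in B$ from Lemma \ref{L:disjoint}, and let $F$ be the set of these elements. Every $x\in M$ close enough to $\xi$ in $\|\cdot\|_2$ satisfies
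\[\|x\|_2<r,\qquad\Big\|\sum_ja_jxb_j-x\Big\|_2<\eps.\]
We show that $s(x)\le12\eps$ for each such $x$. By continuity $s(\xi)\le12\eps$ as well, which suffices.

For $\phi\in\Gamma_k(\lambda)$ define an operator on the Hilbert space $(M_k(\CC),\|\cdot\|_2)$ by $T_\phi X=\sum_j\phi(a_j)X\phi(b_j)$. The operator $X\mapsto YXZ$ has trace $k^2\tr(Y)\tr(Z)$, so
\[\frac1{k^2}\Tr(T_\phi^*T_\phi)=\sum_{j,l}\tr(\phi(a_l)^*\phi(a_j))\tr(\phi(b_j)\phi(b_l)^*)=\Big\|\sum_ja_j\otimes b_j\Big\|_2^2+o(1).\]
Hence by \eqref{E:moments}, once $\lambda$ is fine enough, every $\phi\in\Gamma_k(\lambda)$ satisfies
\[\|\phi(x)\|_2\le r,\qquad\|T_\phi\phi(x)-\phi(x)\|_2\le\eps,\qquad\Tr(T_\phi^*T_\phi)\le\kappa k^2.\]
Moreover, since $\|\phi(x)\|_\infty\le R_x$, we have
\[\|(T_\phi-T_\psi)\phi(x)\|_2\le C\,d_F(\phi,\psi),\qquad C=R_x\sum_j(R_{a_j}+R_{b_j}).\]

Apply \eqref{E:finite} with $\delta=\eps/(1+C)$. It covers each sufficiently fine cluster by at most $e^{\eps k^2}$ subsets of $d_F$-diameter at most $\delta$. Consider one of these subsets and fix $\psi$ in it. For every $\phi$ in the subset, $X=\phi(x)$ satisfies $\|X\|_2\le r$ and $\|T_\psi X-X\|_2\le2\eps$. By Lemma \ref{L:cover}, the subset is covered by at most $(1+r/\eps)^{8\kappa k^2}\le e^{\eps k^2}$ sets of $d_x$-diameter at most $12\eps$. The whole cluster needs at most $e^{2\eps k^2}$ such sets, and so $s(x)\le12\eps$.
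\end{proof}

\begin{proof}[Proof of Theorem \ref{T:P}]
Part (a) follows from the two propositions. In (b), the entropy of $Q$ is at least that of $N$ by definition. For the converse, fix a finite $F\subseteq Q_{sa}$ and $0<\delta\le\eps$. Choose $\lambda_0=(E,m,\gamma)$ for which \eqref{E:finite} holds, and let $G=E\cap N$. Any subset of $\Gamma_k(\lambda_0)$ of $d_G$-diameter at most $\gamma$ is a $\lambda_0$-cluster. Therefore
\[K_\eps(\Omega,F)\le e^{\delta k^2}K_\gamma(\Omega,G)\qquad\text{for every }\Omega\subseteq\Gamma_k(\lambda_0).\]
Take $\Omega=\Xi_k(\lambda)$, with $\lambda$ finer than $\lambda_0$. This gives
\[\inf_\lambda\limsup_{k\to\infty}\frac1{k^2}\log K_\eps(\Xi_k(\lambda),F)\le\delta+h(N:M).\]
Letting $\delta\to0$ and taking the supremum over $F,\eps$ proves $h(Q:M)\le h(N:M)$. For $h^{\cO}$, take instead a set $\Omega\subseteq\Gamma_k(\lambda)$ which meets every orbit and has $K_\gamma(\Omega,G)=K^{\cO}_\gamma(\Gamma_k(\lambda),G)$.
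\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A diffuse subalgebra $B$ lies in its own singular subspace. Indeed, a bounded bimodular map $L^2(B)\to L^2(B)\otimes L^2(B)$ sends $1$ to a central vector. This vector corresponds to a Hilbert--Schmidt operator commuting with $B$, which is zero because $B$ has no nonzero finite-dimensional normal representation. So the chain \eqref{E:chain} is increasing. By Theorem \ref{T:P}(a) and induction, $N\subseteq N_\alpha\subseteq P$ for all $\alpha$. Now apply Theorem \ref{T:P}(b).
\end{proof}

\section{Applications of the Main Theorem}\label{S:app}

From here on we use the orbital form of the entropy, with cutoffs $R_x=\|x\|_\infty+3$ for self-adjoint $x$. We write $h^{\cO}(M)=h^{\cO}(M:M)$.

\begin{proof}[Proof of Theorem \ref{T:free}]
Theorem \ref{T:main} and Proposition \ref{P:hyper} give $h^{\cO}(N_\alpha:M)=h^{\cO}(N:M)\le0$. On the other hand, $h^{\cO}(M:M)=\infty$ by Proposition \ref{P:free}.
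\end{proof}

The next corollary is the orbital formulation of \cite[Theorem 1.5 and Corollary 4.6]{Hayes}.

\begin{cor}
Let $\omega$ be a free ultrafilter, let $N\subseteq M^\omega$ be diffuse, and form the chain \eqref{E:chain} inside $M^\omega$. If $M\subseteq N_\alpha$ for some $\alpha$, then $h^{\cO}(M)\le h^{\cO}(N)$. This applies in particular if $M=W^*(X)$ for some $X\subseteq L^2(M)\cap\Hs(N\subseteq M^\omega)$.
\end{cor}

\begin{proof}
We claim that
\[h^{\cO}(M)\le h^{\cO}(M:M^\omega)\le h^{\cO}(N_\alpha:M^\omega)=h^{\cO}(N:M^\omega)\le h^{\cO}(N).\]
The second inequality holds by definition, the equality is Theorem \ref{T:main}, and the last inequality follows by restricting microstates to $N$.

For the first, fix a finite $F\subseteq M_{sa}$ and a test $(E,m,\gamma)$ for $M^\omega$ with $F\subseteq E$. Represent each $x\in E$ by self-adjoint elements $x_i\in M$ with $\|x_i\|_\infty\le\|x\|_\infty$, taking $x_i=x$ when $x\in F$. For some index $i$, the moments of $(x_i)_{x\in E}$ of degree at most $m$ are within $\gamma/2$ of those of $E$. Let $\phi$ be a microstate for $M$ and the test $(\{x_i:x\in E\},m,\gamma/2)$. Then $x\mapsto\phi(x_i)$, extended by zero off $E$, belongs to $\Gamma_k(E,m,\gamma)$ and agrees with $\phi$ on $F$. This proves the inequality.
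\end{proof}

\appendix
\section{The Entropy of Hyperfinite Algebras and of $L(\FF_t)$}\label{S:values}

Both facts in this appendix are well known and go back to \cite{Voi96,JungSB}. They play no part in Theorems \ref{T:main} and \ref{T:P}.

\begin{proposition}\label{P:hyper}
If $N\subseteq M$ is hyperfinite with separable predual, then $h^{\cO}(N:M)\le0$.
\end{proposition}

\begin{proof}
We use the standard uniqueness of matrix models for hyperfinite algebras (\cite[Lemma 2.9]{JungTub}; see \cite{HJNS} for this formulation). Suppose two sequences of families of self-adjoint $k_n\times k_n$ matrices, with $k_n\to\infty$ and each coordinate bounded in norm, converge in moments to the same countable family in $N$. Then after conjugating one sequence by unitaries, their difference tends to zero in $\|\cdot\|_2$ in each coordinate.

Fix a finite $F\subseteq N_{sa}$ and $\eps>0$. Arguing by contradiction, we find a test $\lambda$ such that, for large $k$, any $\phi,\psi\in\Gamma_k(\lambda)$ satisfy $d_F(\phi,U\psi U^*)\le\eps/2$ for some unitary $U$. Hence $K_\eps^{\cO}(\Gamma_k(\lambda),F)\le1$ for large $k$.
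\end{proof}

\begin{proposition}\label{P:free}
For $t\in(1,\infty]$ we have $h^{\cO}(L(\FF_t))=\infty$.
\end{proposition}

\begin{proof}
By Dykema's definition \cite{Dykema}, $M=L(\FF_t)$ is generated by the hyperfinite $\mathrm{II}_1$-factor $\mathcal R$ and elements $p_jw_jp_j$. Here $(w_j)$ is a standard semicircular family free from $\mathcal R$, and the $p_j\in\mathcal R$ are projections with $t=1+\sum_j\tau(p_j)^2$. We may assume $p_1\ne0$. Write $\mathcal R$ as the strong closure of an increasing union $D=\bigcup_nM_{2^n}(\CC)$. After conjugating $D$ by a unitary of $\mathcal R$, we may assume that it contains a nonzero projection $q\le p_1$. Put $z=qw_1q\in M$ and $\theta=\tau(q)$. Choose a power of two $L>2/\theta^2$ and projections $e_1,\dots,e_L\in D$ of trace $1/L$ with sum $1$. Let $F=\{z,e_1,\dots,e_L\}$, and fix a test $\lambda=(E,m,\gamma)$ with $F\subseteq E$.

We consider only $k=2^n$, so that each element of $D$ is a $k\times k$ matrix for large $n$. Let $X_j\in M_k(\CC)_{sa}$ be independent GUE matrices, with density proportional to $\exp(-k^2\|X\|_2^2/2)$. We use two classical facts. The joint moments of $D$ and $(X_j)$ converge in probability to those of $D$ and $(w_j)$, and each $X_j$ has norm at most $3$ with probability tending to one (see \cite{Voi91} and \cite[Chapters 2 and 5]{AGZ}).

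By Kaplansky's theorem we may replace each $x\in E\setminus F$ by a self-adjoint polynomial $f_x(w)$, with coefficients in $D$ and norm at most $\|x\|_\infty$, while changing the moments of $E$ of degree at most $m$ by less than $\gamma/2$. Define $\phi(x)$ by truncating the eigenvalues of $f_x(X)$ to $[-R_x,R_x]$. The effect of this truncation in $\|\cdot\|_2$ tends to zero in probability. Put $\phi(e_j)=e_j$, $\phi(z)=qX_1q$, and $\phi=0$ off $E$. With probability tending to one, $\phi$ belongs to
\[\Omega_k=\{\phi\in\Gamma_k(\lambda):\phi(e_j)=e_j\text{ for }1\le j\le L\}.\]

Let $0<\eps<1$ and $K=K^{\cO}_\eps(\Gamma_k(\lambda),F)$. Then $\Omega_k$ splits into at most $K$ classes, within each of which any $\phi,\psi$ satisfy $d_F(\phi,U\psi U^*)\le\eps$ for some unitary $U$. Such a $U$ has $\|[U,e_j]\|_2\le\eps$, so it is within $L\eps$ of the block diagonal contraction $\sum_je_jUe_j$. By the volume bound, the block diagonal contractions have an $\eps$-dense subset with at most $(3/\eps)^{2k^2/L}$ points. For some $W$ in this subset,
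\[\|\phi(z)-W\psi(z)W^*\|_2\le C\eps,\qquad C=1+2R_z(L+1).\]
Fixing one $\psi$ in each class, we cover $\{\phi(z):\phi\in\Omega_k\}$ by at most $K(3/\eps)^{2k^2/L}$ balls of radius $C\eps$.

Now $qX_1q$ is a Gaussian vector in a real Euclidean space of dimension $d=\theta^2k^2$, with density at most $(k^2/2\pi)^{d/2}$. A ball of radius $r$ in $\RR^d$ has volume at most $(2\pi er^2/d)^{d/2}$. So each of our balls contains $qX_1q$ with probability at most $(2C\eps/\theta)^d$. For large $k=2^n$ we obtain
\[\tfrac12\le K\,(3/\eps)^{2k^2/L}(2C\eps/\theta)^{\theta^2k^2}.\]
Since $\lambda$ can be arbitrarily fine,
\[h^{\cO}(M)\ge\theta^2\log\frac{\theta}{2C\eps}-\frac2L\log\frac3\eps.\]
As $\theta^2>2/L$, the right-hand side tends to infinity when $\eps\to0$.
\end{proof}

\end{document}
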